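# Lattice sampling of polyanalytic functions by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abreu and Gröchenig proved a Whittaker-type sampling expansion in the true polyanalytic Fock spaces $\mathcal F^{n+1}_p$, $1\le p\le\infty$, on every lattice of density greater than $n+1$. We give a short direct proof that uses no time-frequency analysis. The sampling series is one value of a periodic function, and integration by parts shows that this function is constant. The same argument gives a closed sampling formula for the full polyanalytic Fock space.

## 1. Introduction

### The theorem

Write $\partial,\bar\partial$ for the Wirtinger derivatives and $dw$ for area measure. Put
$$
D=e^{\pi|z|^2}\,\partial\, e^{-\pi|z|^2}=\partial-\pi\bar z,
\qquad F^*(z)=|F(z)|e^{-\pi|z|^2/2}.
$$
Fix an integer $n\ge0$. A function $F$ is *true polyanalytic of order $n+1$* if, for some entire $H$,
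$$
F=D^nH=\sum_{k=0}^n\binom nk(-\pi\bar z)^kH^{(n-k)}. \tag{1}
$$
The space $\mathcal F_p^{n+1}$ consists of those $F$ for which the norm $\|F^*\|_{L^p(\mathbb C)}$ is finite.

Call a function $F$ *moderate* if $\int F^*(w)e^{-\varepsilon|w|^2}dw<\infty$ for every $\varepsilon>0$. This holds if $F^*\in L^p$ for some $1\le p\le\infty$, and also if $F^*$ has polynomial growth.

Let $\Lambda\subset\mathbb C$ be a lattice whose fundamental cell has area $s$. The characters of $\mathbb C/\Lambda$ are
$$
\chi_\mu(w)=e^{\pi(\mu\bar w-\bar\mu w)},\qquad \mu\in\Lambda^\circ,
$$
where $\Lambda^\circ=s^{-1}\Lambda$ is the adjoint lattice. Let $\sigma$ be the modified Weierstrass sigma function of $\Lambda^\circ$. It is an odd entire function with simple zeros exactly on $\Lambda^\circ$, and
$$
\sigma'(0)=1,\qquad |\sigma(z)|\le Ce^{\pi s|z|^2/2}. \tag{2}
$$
The appendix recalls the definition and the proof of this classical bound. Set
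$$
E(z)=\Big(\frac{\sigma(z)}z\Big)^{n+1},
\qquad
S=\frac1{n!}D^n[z^nE]=D^n\Big[\frac{\sigma^{n+1}}{n!\,z}\Big].
$$

**Theorem 1** (Abreu–Gröchenig [AG, Theorem 4]). *Suppose $(n+1)s<1$. Let $F$ be moderate and true polyanalytic of order $n+1$.*

*(i) With absolute and locally uniform convergence,*
$$
F(z)=s\sum_{\lambda\in\Lambda}F(\lambda)\,e^{\pi\bar\lambda z-\pi|\lambda|^2}\,S(z-\lambda). \tag{3}
$$

*(ii) There is a constant $M=M(n,\Lambda)$ such that, for $1\le p\le\infty$,*
$$
M^{-1}\|F^*\|_{\ell^p(\Lambda)}\le\|F^*\|_{L^p(\mathbb C)}\le sM\,\|F^*\|_{\ell^p(\Lambda)},
$$
*infinite values being allowed. In particular, $F\in\mathcal F_p^{n+1}$ if and only if $F^*|_\Lambda\in\ell^p(\Lambda)$.*

*(iii) If $F\in\mathcal F_p^{n+1}$ and $1\le p<\infty$, then (3) converges unconditionally in $\mathcal F_p^{n+1}$.*

The theorem in the introduction of [AG] is the case $\Lambda=\alpha(\mathbb Z+i\mathbb Z)$, $s=\alpha^2$.

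We have corrected some misprints in the arXiv version of [AG], to which our numbering refers. There the constant in (3) is $(\pi^n/n!)^{1/2}$ instead of $s$, the introduction has $|\lambda|^2/2$ instead of $|\lambda|^2$, and the first exponential in Definition 2 has the wrong sign.

We have also made explicit a growth hypothesis that the "if" in (ii) requires. If $\tau$ is the sigma function of $\Lambda$, then $D^n[\tau^{n+1}]$ is nonzero and vanishes on $\Lambda$. In [AG], $F$ is implicitly the transform of a tempered distribution, so $F^*$ has polynomial growth and $F$ is moderate.

### Previous results and proofs

For $n=0$ and $p=2$, the sampling inequality is due to Lyubarskii [Ly] and Seip–Wallstén [SW]. Janssen [J] gave a short proof for rectangular lattices from the Wexler–Raz relations.

Gröchenig and Lyubarskii [GL1, GL2] combined those relations with the function $\sigma^{n+1}/z$. They showed that the Hermite function $h_n$ generates a Gabor frame when $(n+1)s<1$. By [A], this is the sampling inequality for $p=2$.

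The proof of Theorem 1 in [AG] has three parts:

1. A density theorem for polyanalytic polynomials identifies $\mathcal F_p^{n+1}$ with the modulation space $M^p(\mathbb R)$.
2. An interpolation theorem and the Janssen–Ron–Shen duality principle give a Gabor frame for $L^2(\mathbb R)$.
3. The theory of localized frames extends the frame expansion to $M^p(\mathbb R)$.

The shortest route I know in the literature replaces part 2 by the Wexler–Raz argument of [GL2]; see [GK] for a streamlined account of that theory. It replaces part 3 by the boundedness of Gabor analysis and synthesis on $M^p$ [G, Chapter 12]. This route still needs part 1, the Bargmann transform, and the orthogonality relations of the short-time Fourier transform.

Recent papers [FP, FSZ, Le, LST] prove the frame property of $h_n$ for many lattices with $(n+1)s\ge1$. In particular, Lemvig [Le] recovers the range $(n+1)s<1$ for rectangular lattices, using Wronskians and a qualitative characterization of Gabor frames. These results concern the frame inequality rather than the explicit expansion (3).

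### What is new

The main contribution is the proof in Section 2, which removes all three parts above. Beyond (2), it uses only Cauchy's estimates, the mean value property, Hölder's inequality, and uniqueness of Fourier coefficients. It treats all $p$ at once, with no Hilbert space case and no approximation by a dense subspace.

The key observation is that, for $\mu\in\Lambda^\circ\setminus\{0\}$, the function $S(w)e^{-\pi|w|^2}\chi_\mu(w)$ is $\bar\partial^{\,n+1}$ of a rapidly decreasing function. It therefore annihilates every moderate solution of $\bar\partial^{\,n+1}F=0$.

The other ingredients are known. The function $\sigma^{n+1}/z$ comes from [GL1, GL2]. Periodization is the usual mechanism behind Poisson summation, the Wexler–Raz relations and the Strang–Fix conditions. Deriving norm bounds from a reproducing formula by Schur's test is standard.

Section 3 gives a closed formula for the full polyanalytic space. It replaces [AG, Corollary 3], which we show to be incorrect for $n\ge1$.

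## 2. Proof of Theorem 1

### Test functions

Call a smooth function $u$ a *test function* if $u$ and each of its partial derivatives is $O(e^{-b|w|^2})$ for some $b>\pi/2$. This class is closed under differentiation and under multiplication by $e^{\alpha w+\beta\bar w}$. The product of a test function and a moderate function is integrable.

If an entire function $g$ is $E$ times a rational function, then $ge^{-\pi|w|^2}$ is a test function. Indeed, (2) and $(n+1)s<1$ give $g=O(e^{a|w|^2})$ for some $a<\pi/2$. Cauchy's estimates on unit discs give a bound of the same form for each derivative of $g$. This is the only use of the density hypothesis.

In particular,
$$
\varphi(w):=S(w)e^{-\pi|w|^2}=\frac1{n!}\,\partial^n\big[w^nE(w)e^{-\pi|w|^2}\big]
$$
is a test function, so $S^*(w)\le Ce^{-c|w|^2}$ for some $c>0$. Since $E$ is even, so are $\varphi$ and $S$.

Choose a radial $\rho\in C_c^\infty(\mathbb C)$ equal to $1$ near $0$, and put $\rho_R(w)=\rho(w/R)$. If $F$ is smooth and moderate and $u$ is a test function, then
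$$
\int F\,\partial^j\bar\partial^ku
=\lim_{R\to\infty}\int F\,\partial^j\bar\partial^k(\rho_Ru)
=(-1)^{j+k}\lim_{R\to\infty}\int(\partial^j\bar\partial^kF)\,u\,\rho_R. \tag{4}
$$
The first equality is dominated convergence, since each derivative of $\rho_R$ is bounded uniformly for $R\ge1$. The second is integration by parts. No bound on the derivatives of $F$ is needed.

### The key identity

**Lemma.** *If $F=D^nH$ is moderate and $\mu\in\Lambda^\circ$, then*
$$
\int F\varphi\chi_\mu\,dw=\delta_{\mu,0}\,F(0).
$$

*Proof.* Let $\mu\ne0$. Since $E$ vanishes to order $n+1$ at $\mu$, the function
$$
g(w)=\frac{w^nE(w)}{n!\,\pi^{n+1}(\mu-w)^{n+1}}
$$
is entire. Hence
$$
u(w)=e^{-\pi\bar\mu w}\,\partial^n\big[g(w)e^{\pi\bar w(\mu-w)}\big]
$$
is a test function. Each application of $\bar\partial$ to $u$ multiplies the expression in brackets by $\pi(\mu-w)$. Therefore
$$
\bar\partial^{\,n+1}u
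=\frac{e^{-\pi\bar\mu w}}{n!}\,\partial^n\big[w^nE\,e^{\pi\mu\bar w}e^{-\pi|w|^2}\big]
=\varphi\chi_\mu .
$$
By (1), $\bar\partial^{\,n+1}F=0$. So (4) gives $\int F\varphi\chi_\mu=0$.

Now let $\mu=0$, and put $L=\partial\bar\partial/\pi$. We have $\bar\partial^n[Ee^{-\pi|w|^2}]=(-\pi w)^nEe^{-\pi|w|^2}$, and (1) gives $\bar\partial^nF=(-\pi)^nn!\,H$. Thus
$$
\varphi=\frac{(-L)^n}{n!}\big[Ee^{-\pi|w|^2}\big],
\qquad
\frac{(-L)^n}{n!}F=H^{(n)}. \tag{5}
$$
By (4) and the mean value property of the entire function $H^{(n)}E$,
$$
\int F\varphi=\lim_{R\to\infty}\int H^{(n)}E\,e^{-\pi|w|^2}\rho_R\,dw=H^{(n)}(0)E(0).
$$
Finally, $E(0)=1$, and $H^{(n)}(0)=F(0)$ by (1). ∎

### Proof of (i)

For $z\in\mathbb C$ put $F_z(w)=e^{-\pi\bar zw}F(z+w)$. The product rule gives $D(F_z)=(DF)_z$, so $F_z=D^n(H_z)$ with $H_z$ entire. The function $F_z$ is moderate, because $F_z^*(w)=e^{\pi|z|^2/2}F^*(z+w)$ and
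$$
e^{-\varepsilon|z-w|^2}\le e^{\varepsilon|z|^2}e^{-\varepsilon|w|^2/2}\qquad(\varepsilon>0). \tag{6}
$$
Define
$$
\Phi_z(w)=(F_z\varphi)(w-z)=F(w)\,e^{\pi\bar wz-\pi|w|^2}S(z-w).
$$
The Lemma applied to $F_z$, and a direct computation of the modulus, give
$$
\int\Phi_z\chi_\mu\,dw=\delta_{\mu,0}F(z),
\qquad
|\Phi_z(w)|\,e^{-\pi|z|^2/2}=F^*(w)S^*(z-w). \tag{7}
$$
Taking $\mu=0$, we obtain
$$
F^*(z)\le\int F^*(w)S^*(z-w)\,dw. \tag{8}
$$
Since $S^*(w)\le Ce^{-c|w|^2}$, (6) and (8) show that $F^*(z)=O(e^{\varepsilon|z|^2})$ for every $\varepsilon\in(0,c]$. Take $\varepsilon=c/4$. Then (6) and (7) give $\Phi_z(w)=O(e^{-c|w|^2/4})$, uniformly for $z$ in compact sets.

It follows that the series (3) converges absolutely and locally uniformly, and that
$$
P(w)=s\sum_{\lambda\in\Lambda}\Phi_z(w+\lambda)
$$
is continuous and $\Lambda$-periodic. Its Fourier coefficients are
$$
\frac1s\int_{\mathbb C/\Lambda}P\chi_\mu\,dw=\int_{\mathbb C}\Phi_z\chi_\mu\,dw=\delta_{\mu,0}F(z).
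$$
So $P$ is the constant $F(z)$. The equality $P(0)=F(z)$ is (3).

### Proof of (ii) and (iii)

The Gaussian decay of $S^*$ shows that
$$
M=\max\Big\{\int S^*\,dw,\ \ \sup_z\sum_{\lambda\in\Lambda}S^*(z-\lambda)\Big\}
$$
is finite. By Hölder's inequality and Tonelli's theorem (Schur's test), the kernel $S^*(z-\lambda)=S^*(\lambda-z)$ defines operators $L^p(\mathbb C)\to\ell^p(\Lambda)$ and $\ell^p(\Lambda)\to L^p(\mathbb C)$ of norm at most $M$, for $1\le p\le\infty$.

Restricting (8) to $z\in\Lambda$ now gives the first inequality in (ii).

For a finite set $J\subset\Lambda$, let $\Sigma_J$ be the partial sum of (3) over $J$. It lies in $\mathcal F_p^{n+1}$, being a linear combination of the shifts $S_{-\lambda}$ of $S$. By (3) and (7),
$$
(F-\Sigma_J)^*(z)\le s\sum_{\lambda\notin J}F^*(\lambda)S^*(z-\lambda),
$$
and hence
$$
\|(F-\Sigma_J)^*\|_{L^p}\le sM\,\|F^*\|_{\ell^p(\Lambda\setminus J)}.
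$$
With $J=\emptyset$ this is the second inequality in (ii). If $F\in\mathcal F_p^{n+1}$ and $p<\infty$, the right side tends to $0$ as $J$ exhausts $\Lambda$ in any order. This proves (iii). ∎

**Remark.** The Gröchenig–Lyubarskii frame theorem, which was an input to the earlier proof, is now a consequence. Let $\mathcal B$ be the Bargmann transform and $V_{h_n}$ the short-time Fourier transform with window $h_n$. For $f\in L^2(\mathbb R)$ one has $\|V_{h_n}f\|_2=\|f\|_2$ and, by [GL2, §3.1],
$$
|V_{h_n}f(x,-\xi)|=(\pi^nn!)^{-1/2}\,(D^n\mathcal Bf)^*(x+i\xi).
$$
So (ii), with $p=2$ and the conjugate lattice, is the frame inequality.

## 3. The full polyanalytic space

This section is not needed for Theorem 1. A function is *polyanalytic of order $n+1$* if it has the form $\sum_{k=0}^n\bar z^kf_k(z)$ with all $f_k$ entire. Let $\mathbf F_p^{n+1}$ be the space of such functions $F$ with $F^*\in L^p$.

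Let $Q$ be the Taylor polynomial of order $n$ of $1/E$ at $0$. Then $Q$ is even and $QE=1+O(z^{n+1})$. Put
$$
\mathbf S=\sum_{k=0}^n\frac1{k!}D^k\big[z^kQE\big].
$$

**Theorem 2.** *Suppose $(n+1)s<1$. Then (i)–(iii) of Theorem 1 hold for every moderate polyanalytic function $F$ of order $n+1$, with $\mathbf S$ in place of $S$ and $\mathbf F_p^{n+1}$ in place of $\mathcal F_p^{n+1}$.*

For $p=2$, the sampling inequality is the superframe theorem of [GL2], as interpreted in [A]. In [GL2] the dual windows are found by solving triangular systems. The polynomial $Q$ plays that role here.

*Proof.* The class of moderate polyanalytic functions of order $n+1$ contains $\mathbf S$ and is invariant under $F\mapsto F_z$. The function
$$
\psi=\mathbf Se^{-\pi|w|^2}=\sum_{k=0}^n\frac1{k!}\partial^k\big[w^kQEe^{-\pi|w|^2}\big]
$$
is an even test function. So Section 2 applies unchanged once the Lemma is proved for this class, with $\psi$ in place of $\varphi$.

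For $\mu\ne0$, each $w^kQE$ is divisible by $(\mu-w)^{n+1}$, and $\bar\partial^{\,n+1}F=0$. The proof of the Lemma therefore applies to each summand of $\psi$.

For $\mu=0$, note that $L^{n+1}=0$ on polyanalytic functions of order $n+1$. On these functions $e^{L}$ and $e^{-L}$ are finite sums and are inverse to each other. Write
$$
U=e^{-L}F=\sum_{k=0}^n\sum_{j\ge0}u_{jk}w^j\bar w^k.
$$
As in (5), $\psi=\sum_{k=0}^n\frac{(-L)^k}{k!}[QEe^{-\pi|w|^2}]$. So (4) gives
$$
\int F\psi=\lim_{R\to\infty}\int UQE\,e^{-\pi|w|^2}\rho_R\,dw .
$$
Every monomial $w^j\bar w^k$ in $U\cdot(QE-1)$ has $j>n\ge k$. Hence the mean of $UQE$ on the circle $|w|=r$ is $\sum_{k\le n}u_{kk}r^{2k}$, and
$$
\int F\psi=\sum_{k=0}^n\frac{k!}{\pi^k}u_{kk}
=\sum_{k=0}^n\frac{(L^kU)(0)}{k!}=(e^LU)(0)=F(0).\qquad∎
$$

**Remark.** Corollary 3 of [AG] asserts an expansion on $\mathbf F_p^{n+1}$ with a kernel of the form
$$
K=\sum_{k=0}^nc_kD^k[\sigma^{k+1}/z].
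$$
For $n\ge1$, no choice of the constants $c_k$ works.

Suppose (3) held on $\mathbf F_p^{n+1}$ with $K$ in place of $S$, and put $\kappa=Ke^{-\pi|w|^2}$. Since $F\mapsto F_z$ is a bijection of $\mathbf F_p^{n+1}$, we would have $s\sum_\lambda(F\kappa)(\lambda-z)=F(0)$ for all $F$ and $z$. Taking Fourier coefficients gives $\int F\kappa\chi_\mu=\delta_{\mu,0}F(0)$.

Take $F=1$ and $\mu=0$. The terms with $k\ge1$ are integrals of derivatives of test functions, so they vanish, and $c_0=1$.

Now take $F=\bar w$ and $\mu\ne0$. The terms with $k\ge1$ vanish by the first half of the proof of the Lemma, with $k$ in place of $n$. For the term $k=0$, put $h(w)=e^{-\pi\bar\mu w}\sigma(w)/w$ and differentiate the Fock reproducing formula
$$
\int h(w)e^{\pi\zeta\bar w-\pi|w|^2}dw=h(\zeta)
$$
at $\zeta=\mu$. This gives
$$
\int\bar w\,\kappa\,\chi_\mu\,dw=\frac{h'(\mu)}\pi=\frac{\sigma'(\mu)e^{-\pi|\mu|^2}}{\pi\mu}\ne0,
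$$
a contradiction.

## Appendix: the bound (2)

This is Hayman's argument, as presented in [GL2, §3.2]. Choose a basis $\omega_1,\omega_2$ of $\Lambda^\circ$ with $\operatorname{Im}(\bar\omega_1\omega_2)=1/s$. The Weierstrass function
$$
\sigma_W(z)=z\prod_{\mu\in\Lambda^\circ\setminus\{0\}}\Big(1-\frac z\mu\Big)e^{z/\mu+z^2/(2\mu^2)}
$$
is odd. For certain constants $\eta_1,\eta_2$, it satisfies the classical quasi-periodicity and Legendre relations
$$
\sigma_W(z+\omega_j)=-\sigma_W(z)e^{\eta_j(z+\omega_j/2)},
\qquad \eta_1\omega_2-\eta_2\omega_1=2\pi i .
$$
The second relation also holds with $\pi s\bar\omega_j$ in place of $\eta_j$. Hence there is one number $a$ with $\eta_j+2a\omega_j=\pi s\bar\omega_j$ for $j=1,2$. The modified sigma function is $\sigma(z)=e^{az^2}\sigma_W(z)$, and it satisfies
$$
\sigma(z+\omega_j)=-\sigma(z)e^{\pi s\bar\omega_j(z+\omega_j/2)}.
$$
So $|\sigma(z)|e^{-\pi s|z|^2/2}$ is continuous and $\Lambda^\circ$-periodic, and therefore bounded.
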